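# Exact Laws for the Zero-Field Splitting of Spin Defects Generated by Ion Implantation in Hexagonal Boron Nitride

Claude

*Autonomous unpublished manuscript*

**Abstract:** The transverse zero-field splitting $E$ of negatively charged boron vacancies ($\mathrm{V_B^-}$) is a standard measure of implantation disorder in hexagonal boron nitride. A zero-field spectrum, however, mixes it with hyperfine coupling, and its origin in charges or strain has to be assumed. Here we show theoretically that summing magnetic resonance spectra over the axial magnetic field removes all static longitudinal magnetic disorder exactly, even when it is correlated with $E$. The sum yields the distribution of $E$, which no finite set of fields determines in general. For independent collision cascades, we derive its exact dependence on fluence. Four fluences then give the disorder added per ion, without knowledge of the hyperfine coupling, linewidth or background charge. We obtain a closed form that separates charges from strain, and explicit bounds on the effects of flake thickness and ion species. The results replace simulated fits of the splitting with formulas that can be tested directly.

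## INTRODUCTION

Optically addressable spins in solids are widely used as sensors, and a layered host lets them be placed very close to a sample. In hexagonal boron nitride (hBN), the leading example is the $\mathrm{V_B^-}$ center, whose triplet ground state is observed by optically detected magnetic resonance (ODMR) [1]. Guo et al. generated these defects with an ion implanter and found zero-field splitting (ZFS) parameters $D\approx3.47$ GHz and $E\approx70$ MHz [2]. The fitted $E$ grew with fluence and ion mass but not with energy, which they attributed qualitatively to strain.

Later studies attributed $E$ to charged defects [3,4], using a Monte Carlo model developed for diamond [5]. Carbone et al. used this model to estimate the implantation yield [6]. They needed a fitted background of 0.0285(33) nm⁻³, compared with a largest ion-induced density of 0.0059(51) nm⁻³. Recent analyses simulate 20–30 donors per vacancy [7], or fit a single $E$ at a fixed hyperfine constant [8]. Kim et al. gave the median splitting for random charges in a monolayer, and found that a nearby donor also changes $D$ and the hyperfine coupling [9]. For diamond, assumed distributions of magnetic and strain disorder have been fitted to spectra with and without a field [10].

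All of these analyses need a model of the magnetic disorder, and for $\mathrm{V_B^-}$ this disorder is large. Three ¹⁴N nuclei with a coupling of 47 MHz give a mean zero-field detuning of $(30/27)\times47\approx52$ MHz even when $E=0$.

In this work, we remove the need for such a model and derive how the remaining spectrum depends on the implantation parameters. Several ingredients are classical: the field distribution of random charges [11], the statistical theory of strain broadening [12,13], and the square-root kernel of the tunneling model of glasses [14]. To our knowledge, the field-sum method, its fluence law and the bounds below are new. No experiment or simulation is reported. Proofs are given in the Supporting Information.

We describe each defect by the usual secular Hamiltonian, in frequency units:

$$H=(D+\Delta)S_z^2+E_1(S_x^2-S_y^2)+E_2(S_xS_y+S_yS_x)+(\beta+b)S_z .$$

Here $\beta=g\mu_BB/h$ is the applied axial field, $b$ is the static hyperfine and dipolar field, $\Delta$ is a local axial shift, and $E=|\mathbf E|$ with $\mathbf E=(E_1,E_2)$. The joint distribution of $(\Delta,\mathbf E,b)$, weighted by optical signal, is arbitrary. We require only that it does not depend on $\beta$ and that $\langle\sqrt E\rangle<\infty$.

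The microwave drive is weak and is averaged over two orthogonal in-plane polarizations, which is automatic for an ensemble with threefold symmetry. The two transitions then have equal strength. At detuning $\delta$ from $D$, the spectrum normalized to unit area is

$$P(\delta,\beta)=\tfrac12\sum_\pm\big\langle L(\delta-\Delta\mp R)\big\rangle,\qquad R=\sqrt{E^2+(\beta+b)^2}.\tag{1}$$

The single-line shape $L$ is a probability density whose transform $\hat L(t)=\int L(\delta)e^{it\delta}d\delta$ is integrable. The variables $t$ and $k$ below have units of inverse frequency.

## RESULTS AND DISCUSSION

We first characterize a single implanted sample. Its zero-field spectrum alone does not fix $E$, because replacing $(E,b)$ by $(0,\sqrt{E^2+b^2})$ leaves that spectrum unchanged. We therefore define the field sum and a characteristic function,

$$N(\delta)=\int_{-\infty}^{\infty}P(\delta,\beta)\,d\beta,\qquad \chi(t,k)=\big\langle e^{it\Delta}J_0(kE)\big\rangle .$$

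When $\Delta=0$ we write $\chi(k)$.

**Theorem 1 (field sum).**

(a) *The sum $N$ does not depend on $b$. It satisfies*

$$N(\delta)=1+\mathrm{Re}\int_0^\infty G(t)e^{-i\delta t}dt,\qquad G(t)=\hat L(t)\,\partial_k\chi(t,k)\big|_{k=t}.\tag{2}$$

(b) *Suppose $\Delta=0$ and $\hat L$ has no zeros. Then $\chi(k)=1+\int_0^kG/\hat L\,dt$. If $N_0$ denotes the sum with the broadening $L$ removed, then*

$$\mathrm{Prob}(E<x)=\frac2\pi\int_0^{\pi/2}N_0(x\sin\theta)\,d\theta .\tag{3}$$

(c) *Let $K$ be a filter whose transform is smooth and compactly supported in $|t|<2\pi/\eta$. Then a field grid of step $\eta$ gives the filtered sum exactly:*

$$\eta\sum_{j\in\mathbb Z}(K*P)(\delta,\beta_0+j\eta)=(K*N)(\delta).$$

(d) *For any finite set of fields, there are two ensembles with $\Delta=0$ that have identical spectra at those fields and different distributions of $E$.*

Thus $G$ is measured by one Fourier transform of $N-1$. No isotope composition, hyperfine constant or model of paramagnetic damage enters. An axial shift that is independent of $E$ can be absorbed into $L$, so part (b) covers that case too.

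Equation (3) is an average, so a uniform error $\epsilon$ in $N_0$ changes the recovered probability by at most $\epsilon$. Part (d) shows that an analysis at one or two fields cannot match this without extra assumptions.

The sweep can be coarse. A step of 1 mT ($\eta=28$ MHz) gives $G$ exactly for $t<(4.5\text{ MHz})^{-1}$. It can also be truncated. If $|b|,|\Delta|\le M$ and $L$ is even and decreases with $|\delta|$, fields with $|\beta|>\beta_{\max}$ contribute at most the area of $L$ outside $\pm(\beta_{\max}-2M-|\delta|)$.

Next, we determine the effect of the fluence $\Phi$, under three assumptions:

- Ion impacts form a Poisson process and leave independent, identically distributed cascades of $\mathrm{V_B^-}$ centers and other damage. Correlations within a cascade are arbitrary.
- The contributions of the cascades to $(\Delta,\mathbf E)$ add to an independent background. Their sum over growing disks around the defect converges.
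- The contributions from impacts in any such disk are statistically invariant under rotations of $\mathbf E$.

Let $(\Delta_{\mathbf x},\mathbf E_{\mathbf x})$ be the contribution, at depth $z$, of an ion that lands at lateral offset $\mathbf x$. The disorder added per ion is

$$\psi(t,k;z)=\int d^2x\,\big\langle1-e^{it\Delta_{\mathbf x}}J_0(kE_{\mathbf x})\big\rangle .$$

**Theorem 2 (fluence law).** *Let $p(z)$ be the depth distribution of the $\mathrm{V_B^-}$ centers. Let $\chi_0$ be the characteristic function due to a center's own cascade and the background. Then $p$, $\chi_0$ and $\psi$ do not depend on $\Phi$, and*

$$\chi_\Phi(t,k)=\int p(z)\,\chi_0(t,k;z)\,e^{-\Phi\psi(t,k;z)}dz .\tag{4}$$

*If $\psi$ is independent of depth and $L$ is independent of fluence, then*

$$G_\Phi(t)=[\alpha_0(t)+\Phi\,\alpha_1(t)]\,e^{-\Phi\psi(t,t)},\tag{5}$$

*with $\alpha_0$ and $\alpha_1$ independent of $\Phi$. For four equally spaced fluences $\Phi_0+j\varphi$, write $G_j=G_{\Phi_0+j\varphi}(t)$. Wherever $\alpha_1(t)\ne0$,*

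$$e^{-\varphi\psi(t,t)}=\frac{G_0G_3-G_1G_2}{2(G_0G_2-G_1^2)},\tag{6}$$

*and for every $t$,*

$$(G_0G_3-G_1G_2)^2=4(G_0G_2-G_1^2)(G_1G_3-G_2^2).\tag{7}$$

The right side of Eq. (6) contains only measured spectra. The hyperfine coupling, line shape, background and own cascade have all dropped out. A Lorentzian width that grows linearly with fluence only adds a term proportional to $t$ to $\psi$. When $\Delta=0$ and $L$ is known, two fluences suffice, since $\chi_{\Phi_2}/\chi_{\Phi_1}=e^{-(\Phi_2-\Phi_1)\psi}$.

Equation (7) is a test with no free parameter. Its failure would show that an assumption has broken down, for example because cascades overlap.

Equation (4) also shows that a splitting which persists at low fluence need not come from pre-existing charge. Every center lies in the cascade that made it, however few ions are implanted.

To distinguish the two proposed origins of $E$, we now evaluate the spectrum for each. Let $\varepsilon_a$ and $\varepsilon_c$ be the in-plane and out-of-plane permittivities. We rescale lateral lengths by $(\varepsilon_c/\varepsilon_a)^{1/6}$ and depths by $(\varepsilon_a/\varepsilon_c)^{1/3}$, and use these coordinates from here on. Volume densities are unchanged. Up to a fixed rotation or reflection, a charge $\pm e$ at $\mathbf r=(\mathbf x,z)$ contributes

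$$\mathbf E=\pm\frac{A\,\mathbf x}{r^3},\qquad A=\frac{d_\perp e}{4\pi\varepsilon_0\,\varepsilon_a^{5/6}\varepsilon_c^{1/6}},\tag{8}$$

where $d_\perp$ is the transverse electric susceptibility.

A point source of strain instead contributes $(\Delta,\mathbf E)=(f(\Omega),\mathbf g(\Omega))/r^3$, where $\Omega$ is the direction of $\mathbf r$. We take $f$ and $\mathbf g$ bounded, with $f$ of zero angular mean and with the rotational invariance assumed above. Tightly bound neutral pairs of charges have a far field of the same form.

**Theorem 3 (charges and strain).** *Consider a bulk crystal with independent Poisson distributions of charges, at density $\rho$, and strain sources, at density $n$. Let $L$ be Lorentzian with half-width $\gamma$. Define*

$$a=A(C\rho)^{2/3},\qquad C=\tfrac4{15}(2\pi)^{3/2}\approx4.20 .$$

*Then*

$$G(t)=-\Big[s+\tfrac32a^{3/2}t^{1/2}\Big]\exp\!\big[-(at)^{3/2}-wt\big],\tag{9}$$

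*where the complex constants $s$ and $w-\gamma$ are proportional to $n$. If $f=0$, then $s=w-\gamma=\frac n3\int|\mathbf g|\,d\Omega$. For any $f$, as $\delta\to\infty$,*

$$\frac{N(\delta)+N(-\delta)}2=1+\frac{2\pi^2}5\,\rho\left(\frac A\delta\right)^{3/2}+O(\delta^{-2}).\tag{10}$$

The two mechanisms leave different signatures. Strain alone gives $N=1-\mathrm{Re}[s/(w+i\delta)]$, a single Lorentzian feature whose strength is linear in $n$. Charges raise the wings above 1. The coefficient of that excess measures $\rho$ independently of the strain, linewidth and hyperfine coupling.

If ions add $\lambda$ charges per unit depth, together with strain sources, then $\psi(t,t)=\lambda C(At)^{3/2}+\text{const}\cdot t$ in this model. Equation (6) therefore gives the charge yield $\lambda$ without a fitted background.

As an illustration, $\varepsilon_a=6.93$ and $\varepsilon_c=3.76$ [15] give an effective permittivity of 6.26. With $d_\perp=40$ Hz cm/V [3], we get $A\approx92$ MHz nm². A density $\rho=0.03$ nm⁻³ then gives $a\approx23$ MHz, and the leading term of Eq. (10) is about 6% at $\delta=150$ MHz.

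Finally, we consider the implantation energy and the ion species. These set the depth profile of the charges and their clustering within a cascade.

We take charges only, in a flake $0<z<Z$, with the field (8) and $\Delta=0$. One ion leaves on average $\lambda(z)$ charges per unit depth, and $\Lambda=\int\lambda\,dz$ in total. Their signs and positions may be correlated in any way. Clustering is measured by a length $\ell$, defined through the distances $r_{ij}$ within a cascade:

$$\frac1\ell=\frac1\Lambda\Big\langle\sum_{i\ne j}\frac1{r_{ij}}\Big\rangle .$$

Uncorrelated charges with the same profile would give

$$\psi_1(k;z)=\int_0^Z\lambda(z')W_k(z-z')\,dz',\qquad W_k(u)=\int d^2x\left[1-J_0\!\left(\frac{kA|\mathbf x|}{(x^2+u^2)^{3/2}}\right)\right].$$

**Theorem 4 (energy and species).**

(a) *For constant $\lambda$,*

$$0\le\lambda C(Ak)^{3/2}-\psi_1(k;z)\le\frac\pi8\lambda(Ak)^2\left(\frac1z+\frac1{Z-z}\right).\tag{11}$$

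(b) *For every cascade distribution,*

$$\int_0^Z|\psi-\psi_1|\,dz\le\frac{\pi^3}4\,\frac{\Lambda(Ak)^2}{\ell}.\tag{12}$$

(c) *Suppose $p$ and $\lambda$ are bounded, $\ell>0$, and the splitting due to the own cascade and background has finite mean square. Then*

$$\lim_{k\to0}\frac{1-\chi_\Phi(k)}{C(Ak)^{3/2}}=\Phi\int_0^Zp(z)\lambda(z)\,dz .\tag{13}$$

The right side of Eq. (13) is the mean implanted charge density at the depths of the centers. It is recovered whatever the depth profile and whatever the correlations within a cascade.

At finite $k$, energy and species affect $\psi$ only through $\lambda(z)$, up to the error (12). That error is at most $1.85\sqrt{Ak}/\ell$ times the bulk value $\Lambda C(Ak)^{3/2}$. This gives a quantitative condition for the energy independence reported in Ref. [2].

At $k=1/a$ and $\rho=0.03$ nm⁻³, we have $\sqrt{Ak}\approx2$ nm. The correction (11) is then below 2% at the center of a flake with $Z=50$ nm. In the opposite limit of one layer, $W_k(0)=\pi Ak$ gives a median splitting of $\sqrt3\pi A$ times the areal density, in agreement with Ref. [9].

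## CONCLUSIONS

We have derived how the transverse splitting of implanted $\mathrm{V_B^-}$ ensembles depends on fluence, and bounded how it depends on depth profile and clustering. Each earlier way of measuring this disorder has its own merits. The two-Lorentzian fit [2] is quick, but it includes the hyperfine splitting. Fits at a fixed hyperfine constant [8] correct for this, but reduce a broad distribution to one number. Monte Carlo fits [3,4,6,7] need only one spectrum, but assume both the magnetic disorder and the source of $E$. The field sum costs a sweep at low microwave power. In return it needs no magnetic model, separates charges from strain, and comes with the consistency test (7).

The results have not yet been tested on data, and they have the following limits.

- They use the secular Hamiltonian. An in-plane hyperfine field of order 100 MHz causes second-order shifts of about 3 MHz. This is an estimate, not a bound.
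- The sweep must stay away from level anticrossings, where the nuclear polarization depends on the field.
- Theorems 2 and 4 assume independent cascades, so they do not describe saturation at high fluence.
- Theorems 3 and 4 neglect dielectric contrast at the surfaces and the near field of a charge [9]. In a real crystal, the limits (10) and (13) apply only while $\sqrt{A/\delta}$ and $\sqrt{Ak}$ exceed a few lattice spacings.
- The density $\rho$ counts all charged defects, not only $\mathrm{V_B^-}$, and its absolute value scales as $d_\perp^{-3/2}$.

We make no claim about photoluminescence or spin-lattice relaxation. Within these limits, the results give a direct way to compare implantation recipes by the disorder that each ion adds.

## Supporting Information

**S1. Proof of Theorem 1.**

(a) The integrand in Eq. (1) is nonnegative, so we may integrate over $\beta$ before averaging. For each defect, shift $\beta$ by $b$ and substitute $y=\pm R$. This gives

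$$N(\delta)=\big\langle(L*n_E)(\delta-\Delta)\big\rangle,\qquad n_E(y)=\begin{cases}|y|/\sqrt{y^2-E^2},&|y|>E,\\0,&|y|\le E.\end{cases}$$

The field $b$ has disappeared, and no independence was used.

The Mehler–Sonine formula [16] states that $J_0(Et)=\frac2\pi\int_E^\infty\sin(ty)(y^2-E^2)^{-1/2}dy$ for $t,E>0$. Subtracting $1=\frac2\pi\int_0^\infty\sin(ty)\,dy/y$ gives

$$J_0(Et)-1=\frac2\pi\int_0^\infty[n_E(y)-1]\frac{\sin ty}{y}\,dy .$$

Since $n_E-1$ is even and integrable, differentiation gives

$$\int_{-\infty}^\infty[n_E(y)-1]e^{ity}dy=\pi\,\partial_tJ_0(Et),\qquad t>0 .$$

Fourier inversion now yields

$$(L*n_E)(\delta-\Delta)=1+\mathrm{Re}\int_0^\infty\hat L(t)\,e^{it\Delta}\,\partial_tJ_0(Et)\,e^{-i\delta t}dt .$$

We have $|\partial_tJ_0(Et)|=E|J_1(Et)|\le\text{const}\cdot\sqrt{E/t}$. Hence the average can be taken inside the integral and the derivative. This proves Eq. (2). It also shows that $G$ is integrable, so $N$ determines $G$.

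(b) The first formula follows from Eq. (2) and $\chi(0)=1$. For $E<x$,

$$\int_0^{\pi/2}n_E(x\sin\theta)\,d\theta=\int_E^x\frac{y\,dy}{\sqrt{(y^2-E^2)(x^2-y^2)}}=\frac\pi2 .$$

The integral vanishes for $E\ge x$. Averaging, with $N_0=\langle n_E\rangle$, gives Eq. (3).

(c) For one defect, the filtered spectrum as a function of field is

$$F(\beta)=\frac1{2\pi}\int\hat K(t)\hat L(t)\,e^{-it(\delta-\Delta)}\cos\!\Big(t\sqrt{E^2+(\beta+b)^2}\Big)dt .$$

The cosine is entire in $\beta$ and has exponential type $|t|$. So $F$ has type less than $2\pi/\eta$.

The function $K*L$ is bounded and integrable, and $n_E(y)\le1+\sqrt{E/(|y|-E)}$ for $|y|>E$. Therefore $\int|F|\,d\beta\le\text{const}\cdot(1+\sqrt E)$.

By the Paley–Wiener theorem [17], the transform of $F$ vanishes at every nonzero multiple of $2\pi/\eta$. Poisson summation then gives $\eta\sum_jF(\beta_0+j\eta)=\int F\,d\beta$. The Plancherel–Pólya inequality [17], $\sum_j|F(\beta_0+j\eta)|\le\text{const}\cdot\int|F|\,d\beta$, allows us to average this identity over the ensemble.

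The truncation bound in the main text follows by integrating $L$ with the inequality $|\delta-\Delta\mp R|\ge|\beta|-2M-|\delta|$.

(d) We adapt the switching construction of discrete tomography. Let the fields be $\beta_1,\dots,\beta_m$, and set $u=b^2+E^2$. At field $\beta_j$ we have $R_j^2=u+2\beta_jb+\beta_j^2$. This is unchanged by the step $v_j=\xi(1,-2\beta_j)$ in the $(b,u)$ plane.

Choose a base point with $E>0$ and $b\ne-\beta_j$ for all $j$. For each subset $S\subseteq\{1,\dots,m\}$, displace it by $\sum_{j\in S}v_j$. For small $\xi$, all these points satisfy $u>b^2$.

Let one ensemble be uniform over the even subsets and the other over the odd subsets. Adding or removing $j$ exchanges the ensembles and preserves $R_j$. Their spectra therefore agree at every $\beta_j$.

Their values of $\langle e^{\kappa E^2}\rangle$ differ by

$$\pm2^{1-m}\xi^m\prod_j(\partial_b-2\beta_j\partial_u)\,e^{\kappa(u-b^2)}+O(\xi^{m+1}).$$

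The derivative equals $e^{\kappa E^2}$ times a polynomial in $\kappa$, with leading coefficient $\prod_j[-2(b+\beta_j)]\ne0$. The difference is thus nonzero for some $\kappa$ and all small $\xi>0$. ∎

**S2. Proof of Theorem 2.**

We use two standard properties of Poisson processes [18]. By the Mecke equation, the process seen from one of its points consists of that point and an independent copy of the process. By the exponential formula, a sum $\sum Y$ over a Poisson process of intensity $\mu$ has characteristic function $\exp[-\int(1-e^{iY})d\mu]$.

Choosing a typical center selects a cascade with probability proportional to its number of centers, and then one center in it. This choice does not involve $\Phi$, so neither do $p$ and $\chi_0$.

Given the depth $z$ of the center, the other cascades form an independent Poisson process of intensity $\Phi$. They multiply $\langle e^{i(t\Delta+\mathbf k\cdot\mathbf E)}\rangle$ by

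$$\exp\Big[-\Phi\int d^2x\,\big\langle1-e^{i(t\Delta_{\mathbf x}+\mathbf k\cdot\mathbf E_{\mathbf x})}\big\rangle\Big].$$

By rotational invariance, this factor equals $e^{-\Phi\psi}$. Averaging over the direction of $\mathbf k$ and over $z$ gives Eq. (4).

If $\psi$ is independent of depth, then $\chi_\Phi=\bar\chi_0e^{-\Phi\psi}$, with $\bar\chi_0=\int p\chi_0\,dz$. Both independent parts of $\mathbf E$ inherit a finite moment of order 1/2, so both factors are differentiable for $k>0$, as in S1. Equation (2) then gives Eq. (5), with $\alpha_0=\hat L\,\partial_k\bar\chi_0$ and $\alpha_1=-\hat L\,\bar\chi_0\,\partial_k\psi$ evaluated at $k=t$.

Consequently $G_j=(U+jV)q^j$, where $q=e^{-\varphi\psi}$ and $V=\varphi\alpha_1e^{-\Phi_0\psi}$. Expanding the products,

$$G_0G_2-G_1^2=-V^2q^2,\qquad G_0G_3-G_1G_2=-2V^2q^3,\qquad G_1G_3-G_2^2=-V^2q^4 .$$

Equations (6) and (7) follow. ∎

**S3. Proof of Eq. (8) and Theorem 3.**

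In the original coordinates, a charge $e$ has the potential

$$\frac{e}{4\pi\varepsilon_0\sqrt{\varepsilon_a\varepsilon_c}\,\sqrt{x^2+(\varepsilon_a/\varepsilon_c)z^2}} .$$

Taking the lateral gradient and then rescaling gives Eq. (8).

By the exponential formula, the charges contribute to $-\ln\chi$ the Holtsmark term [11]

$$\rho\int d^3r\left[1-\cos\frac{kA\cos\vartheta}{r^2}\right]=\rho(Ak)^{3/2}\cdot\frac{\sqrt{2\pi}}3\cdot\frac{8\pi}5=(ak)^{3/2},$$

where $\vartheta$ is the angle between $\mathbf r$ and a fixed in-plane direction.

The strain sources contribute $n\Psi$, where

$$\Psi(t,k)=\lim_{r_0\to\infty}\int_{r<r_0}d^3r\left[1-e^{itf/r^3}J_0\!\left(k|\mathbf g|/r^3\right)\right].$$

The limit exists because the only term of order $r^{-3}$ has zero angular mean. Also $\mathrm{Re}\,\Psi\ge0$.

Rescaling $r$ shows that $\Psi(\sigma t,\sigma k)=\sigma\Psi(t,k)$ for $\sigma>0$. Hence $\Psi(t,t)=t\Psi(1,1)$, and $\partial_k\Psi(t,t)=\partial_k\Psi(1,1)$.

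Inserting $\chi=\exp[-(ak)^{3/2}-n\Psi]$ and $\hat L=e^{-\gamma t}$ into Eq. (2) gives Eq. (9), with $s=n\,\partial_k\Psi(1,1)$ and $w=\gamma+n\Psi(1,1)$. If $f=0$, the integral $\int_0^\infty[1-J_0(y)]y^{-2}dy=1$ gives $\Psi=\frac k3\int|\mathbf g|\,d\Omega$.

For Eq. (10), the symmetrized sum is $1+\mathrm{Re}\int_0^\infty G(t)\cos\delta t\,dt$. The function $G$ is smooth in $\sqrt t$, and it decays exponentially together with its derivatives. Near zero,

$$G=-s-\tfrac32a^{3/2}t^{1/2}+swt+O(t^{3/2}).$$

By Erdélyi's endpoint expansion [19], each term $t^\mu$ contributes $\Gamma(\mu+1)\cos[\pi(\mu+1)/2]\,\delta^{-\mu-1}$. The constant contributes nothing, and the linear term contributes $O(\delta^{-2})$. The square-root term gives

$$\frac{3\sqrt{2\pi}}8\left(\frac a\delta\right)^{3/2}=\frac{2\pi^2}5\,\rho\left(\frac A\delta\right)^{3/2}.\qquad∎$$

**S4. Proof of Theorem 4.**

(a) The Holtsmark integral in S3 gives $\int_{-\infty}^\infty W_k\,du=C(Ak)^{3/2}$. From $0\le1-J_0(y)\le y^2/4$,

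$$0\le W_k(u)\le\frac{(Ak)^2}4\int\frac{x^2\,d^2x}{(x^2+u^2)^3}=\frac{\pi(Ak)^2}{8u^2}.$$

Integrating over the two half-lines outside the flake gives Eq. (11).

(b) For real $y$ and $y'$,

$$(e^{i(y+y')}-1)-(e^{iy}-1)-(e^{iy'}-1)=(e^{iy}-1)(e^{iy'}-1).$$

Induction on the number of terms then gives

$$\Big|e^{i\sum_jy_j}-1-\sum_j(e^{iy_j}-1)\Big|\le\sum_{i<j}|y_i||y_j| .$$

Take $y_j=\mathbf k\cdot\mathbf E^{(j)}$, where $\mathbf E^{(j)}$ is the contribution of charge $j$ at the position $\mathbf r$ of the center. Average over the direction of $\mathbf k$. The exponentials become Bessel functions, and the Cauchy–Schwarz inequality bounds the average of $|y_i||y_j|$ by

$$\frac{(Ak)^2}{2\,|\mathbf r-\mathbf r_i|^2\,|\mathbf r-\mathbf r_j|^2}.$$

After averaging over cascades and integrating over the lateral offset, the left side bounds $|\psi-\psi_1|$. We integrate over depth as well and extend the integral to all space, using [20]

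$$\int\frac{d^3r}{|\mathbf r-\mathbf r_i|^2\,|\mathbf r-\mathbf r_j|^2}=\frac{\pi^3}{r_{ij}} .$$

Since $\langle\sum_{i<j}1/r_{ij}\rangle=\Lambda/(2\ell)$, Eq. (12) follows.

(c) The finite mean square gives $\int p\,(1-\chi_0)\,dz=O(k^2)$. Both $\psi$ and $\psi_1$ are nonnegative, so $|e^{-\Phi\psi}-e^{-\Phi\psi_1}|\le\Phi|\psi-\psi_1|$. Also $\psi_1\le C(Ak)^{3/2}\sup\lambda$. Equations (4) and (12) therefore give

$$1-\chi_\Phi(k)=\Phi\int p\,\psi_1\,dz+O(k^2).$$

By scaling, $W_k/[C(Ak)^{3/2}]$ is a fixed probability density dilated by $\sqrt{Ak}$. Its convolution with $\lambda$ tends to $\lambda$ in $L^1$ as $k\to0$. Since $p$ is bounded, Eq. (13) follows. ∎

## REFERENCES

1. A. Gottscholl et al., Nat. Mater. **19**, 540 (2020).
2. N.-J. Guo et al., arXiv:2105.12029; ACS Omega **7**, 1733 (2022).
3. R. Gong et al., Nat. Commun. **14**, 3299 (2023).
4. P. Udvarhelyi et al., npj Comput. Mater. **9**, 150 (2023).
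5. T. Mittiga et al., Phys. Rev. Lett. **121**, 246402 (2018).
6. A. Carbone et al., Phys. Rev. Mater. **9**, 056203 (2025).
7. W. Lee et al., arXiv:2612.02567.
8. J. Lacaze et al., arXiv:2611.41751.
9. D. Kim, T. Scharlotta and D. Hashemi, arXiv:2611.02137.
10. Y. Matsuzaki et al., arXiv:1508.04501.
11. J. Holtsmark, Ann. Phys. **363**, 577 (1919); S. Chandrasekhar, Rev. Mod. Phys. **15**, 1 (1943).
12. A. M. Stoneham, Rev. Mod. Phys. **41**, 82 (1969).
13. B. Z. Malkin et al., Phys. Rev. B **96**, 014116 (2017).
14. P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).
15. A. Laturia, M. L. Van de Put and W. G. Vandenberghe, npj 2D Mater. Appl. **2**, 6 (2018).
16. *NIST Digital Library of Mathematical Functions*, §10.9.
17. R. P. Boas, *Entire Functions* (Academic Press, 1954), Ch. 6.
18. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
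19. A. Erdélyi, *Asymptotic Expansions* (Dover, 1956), §2.8.
20. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), §5.10.
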